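\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\hX}{\widehat X}
\newcommand{\tW}{\widetilde W}

\begin{document}
\title{\large\bf Noise tails, ergodic codes and separation for unstable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An exponentially unstable Markov process can be encoded at its rate-distortion bound into two fixed-rate bitstreams, one of which needs anytime reliability. Sahai and Mitter proved this for bounded and for Gaussian driving noise. Their converse assumes a vanishing probability of excess distortion, and they conjectured that discrete memoryless channels do not need this assumption.

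We find the least fixed rate for every iid noise law. It is the larger of the rate-distortion function and an explicit tail threshold, and deterministic codes approach it. For $\eta$-th power distortion, we show that the two-stream requirement is sufficient on all channels exactly when the noise has all moments of order below $\eta(\eta+1)$. We then prove the conjectured converse, for every noise with a density, by turning an arbitrary code into an ergodic one. This gives an exact separation theorem under expected distortion alone.
\end{abstract}

\section{Introduction}

For a stationary ergodic source, one number says what is needed from a channel: the rate-distortion function. An unstable source needs more, since an uncorrected error keeps growing. This paper asks exactly how much more, and how the answer depends on the noise that drives the source.

\subsection{Communication of unstable processes}

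Consider the scalar process
\begin{equation}\label{process}
X_{t+1}=\lambda X_t+W_t,\qquad |\lambda|>1,
\end{equation}
where the $W_t$ are iid copies of $W$, and $X_0$ is independent of them and uniform on a bounded interval. The distortion measure is $|x-\hat x|^\eta$ with $\eta>0$. The end-to-end delay may be large but must not grow with time. Logarithms are in base $2$, and $\ell=\log|\lambda|$.

Gray \cite{Gray} gave a finite-horizon coding theorem for Gaussian autoregressive processes, and Berger \cite{Berger} treated the Wiener process. Sahai and Mitter \cite{SM} showed that randomized fixed-rate codes approach the rate-distortion function $R(d)$ over an infinite horizon when $W$ is bounded or Gaussian. Their code crosses any channel that carries a stream of rate above $\ell$ with anytime reliability above $\eta\ell$, along with an ordinary stream of rate above $R(d)-\ell$. They note that the argument extends to exponential tails but not to power laws \cite[Sec.~VII-A]{SM}.

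Later rate-distortion results for these processes concern finite horizons and Gaussian noise \cite{GH,TK}. Heavy tails have been studied in control, where the aim is a finite cost rather than the best one. Over a noiseless channel, any moment of order above $\eta$ is enough for that purpose. See Nair and Evans \cite{NE} for $\eta=2$ and time-varying rates, and Kostina, Peres, Ranade and Sellke \cite{KPRS} for fixed alphabets. Y\"uksel \cite{Yuksel} gives sufficient conditions for Gaussian noise over noisy channels with feedback.

Our first two theorems locate the limits of the achievability results of \cite{SM}. For squared error, source coding at rate $R(d)$ needs only slightly more than a finite variance. For the two streams to suffice on every channel, all moments below the sixth are needed.

\subsection{Reductions and expected distortion}

The converse in \cite[Thm.~2.5]{SM} is a reduction. Two message streams are embedded into a simulated source and recovered from its reconstruction. Like the related reductions in \cite{ASM,AMS}, it assumes that excess distortion over long windows is unlikely:
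\begin{equation}\label{excess}
\lim_{n\to\infty}\ \sup_{\tau\ge0}\ \Pr\Big(\frac1n\sum_{t=\tau}^{\tau+n-1}|X_t-\hX_t|^\eta>d\Big)=0 .
\end{equation}
General channels require some such condition. Sahai and Mitter conjectured that on a discrete memoryless channel (DMC), a code with the right expected distortion already implies a code satisfying (\ref{excess}), and hence the two streams \cite[Sec.~VI-B]{SM}.

The classical way to obtain (\ref{excess}) is to repeat a block code independently. That is unavailable here, because a code for (\ref{process}) must keep correcting arbitrarily old errors. We take a limit of time shifts of the given code instead, keeping the whole future decoding rule as part of the state.

\subsection{Outline}

Section~\ref{sec:main} states the results. Section~\ref{sec:rev} reduces achievability to keeping the error at checkpoints bounded. Section~\ref{sec:source} proves the source coding theorem. Sections~\ref{sec:suff} and~\ref{sec:nec} treat sufficiency and necessity for noisy channels. Two lemmas are proved in the appendices.

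\section{Main results}\label{sec:main}

We assume $E|W|^\eta<\infty$ throughout. Without this, no finite rate gives finite distortion (Section~\ref{sec:sourceconv}). The letter $K$ denotes constants that do not depend on time. We freely use the subadditivity of $(E|\cdot|^\eta)^{1/\max(1,\eta)}$ and the inequality
\begin{equation}\label{tri}
|x+y|^\eta\le(1+\epsilon)|x|^\eta+K_\epsilon|y|^\eta .
\end{equation}

\subsection{The performance bound and the stable counterpart}

Let $\rho_n(x,y)=\frac1n\sum_{t<n}|x_t-y_t|^\eta$. For $d>0$, define
\[
R(d)=\lim_{n\to\infty}\frac1n\inf\big\{I(X_0^{n-1};\hX_0^{n-1}):E\rho_n(X,\hX)\le d\big\}.
\]
The limit exists by Lemma~\ref{lem:rev}. The stationary solution of (\ref{process}) is the ergodic process
\[
V_t=-\sum_{i\ge0}\lambda^{-i-1}W_{t+i}.
\]
Its rate-distortion function $R_V(d)$ is defined in the same way, and there the limit is also the infimum over $n$. It is finite and convex on $(0,\infty)$, hence continuous.

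We use the classical coding theorem for stationary ergodic sources \cite[Sec.~9.8]{Gallager}: if $R>R_V(d)$ and $\epsilon>0$, then for all large $n$ some codebook $\mathcal B\subset\mathbb R^n$ of size at most $2^{nR}$ has $E\min_{y\in\mathcal B}\rho_n(V,y)\le d+\epsilon$.

\subsection{Channels and codes}

A channel maps inputs $A_t$ to outputs $C_t$ causally. It may have memory, and there is no feedback. A DMC has finite alphabets and a transition matrix $P(c|a)$. The noiseless channel of rate $R$ carries $\lfloor Rt\rfloor$ bits in its first $t$ steps. As in \cite{SM}, common randomness is allowed unless we say otherwise.

\begin{definition}
A \emph{code} with delay $\phi<\infty$ computes $A_t$ from $(X_0,W_0^t)$ and $\hX_t$ from $C_0^{t+\phi}$. Its \emph{distortion} is
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}E|X_t-\hX_t|^\eta .
\]
The level $d$ is \emph{approachable} if for every $\epsilon>0$ some code has distortion at most $d+\epsilon$.
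\end{definition}

Showing $W_t$ to the encoder at time $t$ only shifts the delay by one. All converses below hold with $\liminf$ in place of $\limsup$.

\begin{definition}
A channel \emph{supports} $(R_1,\alpha,R_2)$ if, for every $\epsilon>0$, it can carry two independent streams of fair bits arriving at rates $R_1$ and $R_2$ so that, for some $K$ and $\phi$:
\begin{itemize}
\item for all $s\le t$, the estimate at time $t$ of the first-stream bits that arrived by time $s$ contains an error with probability at most $K2^{-\alpha(t-s)}$;
\item each second-stream bit is decoded with delay $\phi$ and error probability at most $\epsilon$.
\end{itemize}
The number $\alpha$ is the \emph{anytime reliability}.
\end{definition}

\subsection{Statements}

The tail of the noise enters source coding through
\[
q_j=2^{j\eta}\Pr(2^{j-1}<|W|\le2^j),\qquad
\gamma_W=\sup\Big\{\gamma\ge0:\sum_{j\ge1}q_j^{1/(1+\gamma)}<\infty\Big\}.
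\]

\begin{theorem}\label{thm:source}
For every noise law and every $d>0$, the infimum of the rates at which $d$ is approachable over a noiseless channel is
\[
\max\Big\{R(d),\ \frac{\eta\ell}{\gamma_W}\Big\}.
\]
Deterministic codes suffice. With common randomness, the bound $E|X_t-\hX_t|^\eta\le d+\epsilon$ can be met at every $t$.
\end{theorem}
{\em Proof:} See Section~\ref{sec:source}.
\medskip

By Lemma~\ref{lem:rev}, $R(d)\ge\ell$, with equality for large $d$. So $R(d)$ is the operational limit for all $d$ exactly when $\gamma_W\ge\eta$. By H\"older's inequality, this holds if $E[|W|^\eta\log^\eta(2+|W|)]<\infty$.

\begin{theorem}\label{thm:suff}
Let $R_1>\ell$ and $\alpha>\eta\ell$, and define $p^*$ by
\begin{equation}\label{pstar}
\frac1{p^*}+\frac{\ell}{\alpha+R_1}=\frac1\eta .
\end{equation}
\begin{itemize}
\item[(a)] If $E|W|^p<\infty$ for some $p>p^*$, and $R_2>R(d)-\ell$, then $d$ is approachable over every channel that supports $(R_1,\alpha,R_2)$.
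\item[(b)] If $E|W|^p=\infty$ for some $p<p^*$, then for every $R_2$ there is a channel that supports $(R_1,\alpha,R_2)$ and over which every code has infinite distortion.
\end{itemize}
\end{theorem}
{\em Proof:} See Section~\ref{sec:suff}.
\medskip

As $R_1$ and $\alpha$ vary, $p^*$ fills the interval $(\eta,\eta(\eta+1))$. This gives the following.

\begin{corollary}\label{cor:moment}
Support of a triple with $R_1>\ell$, $\alpha>\eta\ell$ and $R_2>R(d)-\ell$ is a sufficient condition for approaching $d$, valid for all channels, if and only if $E|W|^p<\infty$ for all $0<p<\eta(\eta+1)$.
\end{corollary}

The next theorem is the conjectured converse.

\begin{theorem}\label{thm:conv}
Suppose that $W$ has a density and that some code has distortion at most $d$ over a DMC.
\begin{itemize}
\item[(a)] For every $d'>d$, some code over that DMC has $\sup_tE|X_t-\hX_t|^\eta\le d'$ and satisfies (\ref{excess}) at level $d'$.
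\item[(b)] The DMC supports $(R_1,\alpha,R_2)$ whenever $R_1<\ell$, $\alpha<\eta\ell$, and either $R_2<R(d)-\ell$ or $R_2=0$.
\end{itemize}
\end{theorem}
{\em Proof:} See Section~\ref{sec:nec}.
\medskip

Part (a) is the first assertion of the conjecture, with an arbitrarily small slack in the distortion level. Part (b) is its second assertion in full. The density need not be Riemann integrable, as it must be in \cite{SM}.

\begin{corollary}\label{cor:sep}
Let $W$ have a density and all moments of order below $\eta(\eta+1)$. Let $\mathcal S$ be the set of triples that a DMC supports, and suppose the DMC is used $\kappa$ times per source symbol. For every $|\lambda|>1$ and $d>0$,
\[
\inf\{\kappa:d\text{ is approachable}\}
=\inf\big\{\kappa:\kappa^{-1}(\ell,\ \eta\ell,\ R(d)-\ell)\in\mathcal S\big\}.
\]
\end{corollary}
{\em Proof:} See Section~\ref{sec:sep}.

\subsection{Two examples}

Take $\eta=2$. If $\Pr(|W|>x)\sim x^{-2}(\log x)^{-1-\gamma}$ with $\gamma>0$, then $W$ has finite variance and $\gamma_W=\gamma$. For $\gamma=1$, every fixed rate below $2\ell$ gives infinite distortion, although $R(d)=\ell$ for large $d$.

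If $\Pr(|W|>x)\sim x^{-p}$ with $p>2$, then $R(d)$ is always the noiseless limit. However, the two-stream condition suffices on all channels only when $p\ge6$.

\section{Time reversal and checkpoints}\label{sec:rev}

The first lemma is in \cite[Thm.~2.4]{SM} for Riemann-integrable densities. We need it for all noise laws.

\begin{lemma}\label{lem:rev}
For every $d>0$, the limit defining $R(d)$ exists and equals $\ell+R_V(d)$.
\end{lemma}
{\em Proof:} See Appendix~\ref{app:rev}.
\medskip

For a block length $n$, put $\Lambda=|\lambda|^n$. The checkpoints $X_{kn}$ obey
\[
X_{(k+1)n}=\lambda^nX_{kn}+\tW_k,\qquad \tW_k=\sum_{i<n}\lambda^{n-1-i}W_{kn+i}.
\]
Coding the history backward from checkpoints is an idea of \cite{SM}. In the following version the checkpoint error only has to be bounded, not small.

\begin{lemma}\label{lem:combine}
Let a finite codebook $\mathcal B\subset\mathbb R^n$ have expected distortion $d_0$ on $V$, and let $\epsilon>0$. There is $\beta>0$ with the following property. Suppose a system provides, with bounded delay, both
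\begin{itemize}
\item estimates of equally spaced checkpoints whose errors have bounded $\eta$-th moments, and
\item delivery of one index into $\mathcal B$ every $n$ steps, each wrong with probability at most $\beta$, however the indices depend on the source.
\end{itemize}
Then it yields a code with distortion at most $d_0+\epsilon$.
\end{lemma}
{\em Proof:} Extrapolating between checkpoints gives estimates $\check X_t$ with $\sup_tE|X_t-\check X_t|^\eta<\infty$. Put
\[
V_t^{(m)}=X_t-\lambda^{-m}X_{t+m}=V_t-\lambda^{-m}V_{t+m}.
\]
The encoder knows this after $m$ steps. It sends the codeword $\widehat V$ nearest to each block of $V^{(m)}$. The decoder outputs $\hX_t=\lambda^{-m}\check X_{t+m}+\widehat V_t$, so that
\[
X_t-\hX_t=\lambda^{-m}(X_{t+m}-\check X_{t+m})+(V_t^{(m)}-\widehat V_t).
\]
Let $b$ bound the codeword entries, and let $V_t^*=\sum_i|\lambda|^{-i-1}|W_{t+i}|\ge|V_t^{(m)}|$. Wrong indices add at most $\sup_{\Pr(F)\le\beta}E[(V_0^*+b)^\eta;F]$ to the moment of the second term. Choose $\beta$ to make this small, and then let $m\to\infty$. The first term and $V_t^{(m)}-V_t$ both vanish in $\eta$-th moment, uniformly in $t$. Now apply (\ref{tri}). \hfill$\Box$
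\medskip

To get the bound at every $t$, shift the blocks of $V^{(m)}$ by a common uniform offset, and complete the first block with simulated noise at negative times.

\section{Fixed-rate source encoding for arbitrary noise}\label{sec:source}

This section proves Theorem~\ref{thm:source}.

\subsection{Proof strategy}

\begin{itemize}
\item While the checkpoint error is small, spend about $\ell$ bits per step on it, and spend the rest on history.
\item When it is large, drop the history. Use the whole rate to send the binary order of magnitude of the error, and then its leading digits.
\item Show that such interruptions are rare and have bounded cost, and apply Lemma~\ref{lem:combine}.
\end{itemize}

\subsection{Encoding the checkpoints}

Let $R>\max\{R(d),\eta\ell/\gamma_W\}$, and pick $\gamma$ with $\eta\ell/R<\gamma<\gamma_W$. Put $N=2^{\lfloor nR\rfloor-1}$. Fix $n$ so large that $N>\Lambda$, that $N^\gamma\ge4\Lambda^\eta$, and that a codebook for $V$ with distortion at most $d+\epsilon$ can be indexed by $n(R-\ell)-4$ bits. Let $B=2(4\Lambda)^{2\eta}$. Choose an integer $M$ and then $\theta>0$ so that
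\begin{equation}\label{params}
2\Lambda^{M+1}N^{-M}\le2^{-\lceil6/\eta\rceil},\qquad
\theta\gamma\le\eta/2,\qquad(8B^{M+1})^\theta\le2^\eta .
\end{equation}

Set $q_0=1$, and define a probability distribution on $\mathbb Z$ by
\[
\mu_j=c\sum_{i\ge0}q_i^{1/(1+\gamma)}2^{-\theta|i-j|}.
\]
This is a smoothed form of Campbell's distribution for exponential costs \cite{Campbell}. By Kraft's inequality, the positive integers have an $N$-ary prefix code with lengths $h_j=\lceil\log_N(1/\mu_j)\rceil$. These satisfy $1\le h_j\le K_0+\theta j$ for a constant $K_0$.

Define $\Psi(0)=0$, and $\Psi(x)=2^{j\eta}\mu_j^{-\gamma}$ when $j=\lceil\log|x|\rceil$. Neighboring values of $\mu$ differ by a factor of at most $2^\theta$. Hence $\Psi$ is nondecreasing in $|x|$, and
\begin{equation}\label{psi}
\Psi(x)\ge|x|^\eta,\quad 2^{\eta/2}\Psi(x)\le\Psi(2x)\le4^\eta\Psi(x),\quad
\Psi(x+y)\le\Psi(2x)+\Psi(2y).
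\end{equation}
Also $E\Psi(W)\le\Psi(1)+c^{-\gamma}\sum_jq_j^{1/(1+\gamma)}<\infty$.

We track $Y_k=\sigma X_{kn}$ for a small $\sigma>0$. Its driving noise is $U_k=\sigma\tW_k$. By (\ref{psi}), $\delta=E\Psi(U_0)$ tends to $0$ with $\sigma$. Take $\sigma$ so small that $|Y_0|\le1$ and $(8B^{M+1})^{K_0}\delta\le1$. Then (\ref{params}) gives
\begin{equation}\label{small}
B^{(M+1)h_j}\delta\le8^{-h_j}2^{j\eta}\qquad(j\ge1).
\end{equation}

Let $\Delta_k$ be the error of the decoder's prediction of $Y_k$ from blocks before $k$, with $\Delta_0=Y_0$. Blocks are grouped into rounds. One bit of each block gives the type of its round, which leaves one $N$-ary symbol. A round starting at block $k$ describes $\Delta_k$, and the decoder propagates the resulting correction forward.
\begin{itemize}
\item If $|\Delta_k|\le1$, the round is \emph{short} and lasts one block. It quantizes $[-1,1]$ uniformly with $\lceil\log2\Lambda\rceil$ bits, so $|\Delta_{k+1}|\le\frac12+|U_k|$. The remaining bits carry one history index.
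\item Otherwise the round is \emph{long}. Let $j=\lceil\log|\Delta_k|\rceil$ and $h=h_j$. The first $h$ blocks send $j$. Each of the next $Mh$ blocks narrows the interval $[-2^j,2^j]$ by a factor $N$. The history indices scheduled for these blocks are lost.
\end{itemize}

\subsection{Long rounds are rare}

Condition on a long round starting at $k$ and on $\Delta_k$, and put $\tau=(M+1)h$. For $0\le s\le\tau$,
\[
\Delta_{k+s}=\lambda^{ns}r_s+S_s,\qquad |r_s|\le2^jN^{-(s-h)^+},\qquad
S_s=\sum_{i<s}\lambda^{n(s-1-i)}U_{k+i}.
\]
Since $2|S_s|\le(2\Lambda)^s\max_{i<s}|U_{k+i}|$, inequalities (\ref{psi}) and (\ref{small}) give
\[
E\Psi(2S_s)\le B^s\delta\le8^{-h}\Psi(\Delta_k).
\]
The choice of $M$ gives $\Psi(2\lambda^{n\tau}r_\tau)\le8^{-h}\Psi(\Delta_k)$. So at the end of the round,
\begin{equation}\label{drift}
E\Psi(\Delta_{k+\tau})\le4^{-h}\Psi(\Delta_k).
\end{equation}
During the round, $|\lambda^{ns}r_s|\le2^j\Lambda^h$. Because $(4\Lambda^\eta)^h\le N^{\gamma h}\le N^\gamma\mu_j^{-\gamma}$, it follows that
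\begin{equation}\label{during}
E[1+|\Delta_{k+s}|^\eta]\le K4^{-h}\Psi(\Delta_k),
\end{equation}
where $K$ does not depend on $\sigma$.

Now remove the conditioning, and let $a_k=E[\Psi(\Delta_k);\text{a long round starts at }k]$, with $a_k=0$ for $k\le0$. If a long round at $k$ follows a short one, then $|\Delta_k|\le2|U_{k-1}|$. Together with (\ref{drift}), this gives
\[
a_k\le4^\eta\delta+\sum_{h\ge1}4^{-h}a_{k-(M+1)h}.
\]
By induction, $a_k\le\frac32\,4^\eta\delta$. Summing (\ref{during}) over $h$ and the $(M+1)h$ possible starting blocks yields
\[
E[1+|\Delta_k|^\eta;\ \text{block $k$ is in a long round}]\le K\delta .
\]
Thus the checkpoint errors have bounded moments, and each history index is lost with probability at most $K\delta$. For small $\sigma$, Lemma~\ref{lem:combine} gives distortion at most $d+2\epsilon$. No randomness has been used.

\subsection{Converse}\label{sec:sourceconv}

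At rate $R$ we have $I(X_0^{T-1};\hX_0^{T-1})\le R(T+\phi)$. Lemma~\ref{lem:rev} and continuity then give $R\ge R(d)$.

Next, take a code with finite distortion $D$. For $t>k$, the sample $W_{t-1-k}$ enters $X_t$ with coefficient $\lambda^k$. Condition on $X_0$, all other noise, and the randomness of the code. Then $\hX_t$ takes at most $N_k=\lceil2^{R(k+\phi+2)+1}\rceil$ values. Hence
\[
E|X_t-\hX_t|^\eta\ge2^{k\eta\ell}\inf_{|\mathcal Q|\le N_k}E\min_{y\in\mathcal Q}|W-y|^\eta .
\]
This holds for all $t>k$, so the right side is at most $D$. In particular, $E|W|^\eta$ must be finite.

A point $y$ is closer than $2^{j-2}$ to the shell $\{2^{j-1}<|w|\le2^j\}$ for at most three values of $j$. A shell with no such point in $\mathcal Q$ contributes at least $4^{-\eta}q_j$ to the quantization error. Let $q_1^*\ge q_2^*\ge\cdots$ be the $q_j$ in decreasing order. Then $\sum_{i>3N_k}q_i^*\le4^\eta D2^{-k\eta\ell}$ for all $k$. So $q_i^*\le Ki^{-1-\eta\ell/R}$, and therefore $\gamma_W\ge\eta\ell/R$. \hfill$\Box$

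\section{Channel requirements: sufficiency}\label{sec:suff}

This section proves Theorem~\ref{thm:suff}. Heavy tails call for a quantizer whose range expands quickly, but then a falsely decoded request to expand is costly. Y\"uksel \cite{Yuksel} pointed out the value of giving this overflow symbol special protection. We obtain such protection from any anytime code by relabeling the symbols at random. A wrong path then rarely contains the overflow symbol, which is why $R_1$ is added to $\alpha$ in (\ref{pstar}).

\subsection{A zooming quantizer}

Since $p>p^*$, there is $g$ with $p\ell/(p-\eta)<g<(\alpha+R_1)/\eta$. Put $\Gamma=2^{ng}$ and $N=2^{\lfloor nR_1\rfloor}$. For large $n$,
\begin{equation}\label{zoom}
N>4\Lambda+1,\quad \Gamma\ge2\Lambda,\quad \Gamma^{p-\eta}\ge4(2\Lambda)^p,\quad
H:=(2\Lambda)^\eta+\frac{\Gamma^\eta}N<2^{n\alpha}.
\end{equation}

The quantizer is of the standard zooming type \cite{BL,Yuksel}. Its state is a prediction $y_k$ and a range $L_k$, with $y_0=0$ and $L_0=1$. Let $\Delta_k=X_{kn}-y_k$.
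\begin{itemize}
\item If $|\Delta_k|>L_k$, the symbol is $s_k=0$. Set $y_{k+1}=\lambda^ny_k$ and $L_{k+1}=\Gamma L_k$.
\item Otherwise $s_k\in\{1,\dots,N-1\}$ names which of $N-1$ equal cells of $[-L_k,L_k]$ contains $\Delta_k$. If $m$ is its midpoint, set $y_{k+1}=\lambda^n(y_k+m)$ and $L_{k+1}=\max(1,L_k/2)$.
\end{itemize}
Define
\[
\Phi_k=L_k^\eta+4\Gamma^\eta|\Delta_k|^pL_k^{\eta-p}\,1\{|\Delta_k|>L_k\}.
\]
If $s_k=0$, then $L_{k+1}^\eta\le\Phi_k/4$. Also $\Delta_{k+1}=\lambda^n\Delta_k+\tW_k$, so by (\ref{zoom}) the second term of $\Phi_{k+1}$ has conditional mean at most $\Phi_k/4+K$.

If $s_k\ne0$, then $|\Delta_{k+1}|\le L_{k+1}/2+|\tW_k|$. An overflow at $k+1$ therefore forces $|\Delta_{k+1}|\le2|\tW_k|$, and $\Phi_{k+1}$ has conditional mean at most $2^{-\eta}\Phi_k+K$.

Hence $E\Phi_k$ is bounded. Since $\Phi_k$ dominates both $L_k^\eta$ and $|\Delta_k|^\eta$,
\begin{equation}\label{bounded}
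\sup_kE[L_k^\eta+|\Delta_k|^\eta]<\infty .
\end{equation}

\subsection{Protecting the overflow symbol}

Use common randomness to draw an independent uniform key $\xi(v)\in\mathbb Z_N$ for every finite string $v$ over $\mathbb Z_N$. During block $k$, the first stream carries
\[
u_k=s_k+\xi(u_0^{k-1})\pmod N .
\]
Spare positions are filled with random bits. The history indices go into the second stream under a one-time pad.

The transmitted bits are then fair and independent of the source, so the decoder's estimates of them are independent of the source too. Moreover, the channel code sees the keys only through $u$. Given the source, $u$ and the estimates, the keys of strings that are not prefixes of $u$ therefore remain independent and uniform.

At time $kn$, the decoder takes its current estimate $\hat u_0^{k-1}$ and forms $\hat s_i=\hat u_i-\xi(\hat u_0^{i-1})$. It reruns the recursion to get $(\hat y_i,\hat L_i)$ for $i\le k$. Let $F_j$ be the event that the first wrong symbol has index $j<k$. Then $\Pr(F_j)\le K2^{-n\alpha(k-j)}$. Given $F_j$ and the source, the symbols $\hat s_{j+1},\dots,\hat s_{k-1}$ are independent and uniform, since they use distinct keys off the true path.

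On $F_j$, put $D_i=|\hat y_i-\lambda^{n(i-j)}y_j|+\hat L_i$, so that $D_j=L_j$. The symbol $0$ multiplies $D_i$ by at most $\Gamma$. Any other symbol multiplies it by at most $2\Lambda$. Hence
\[
E[D_k^\eta\mid F_j]\le\Gamma^\eta H^{k-j-1}EL_j^\eta\le KH^{k-j}.
\]
The quantity $X_{kn}-\lambda^{n(k-j)}y_j$ is independent of $F_j$. By (\ref{bounded}), its $\eta$-th moment is at most $K\Lambda^{\eta(k-j)}\le KH^{k-j}$. Therefore
\[
E|X_{kn}-\hat y_k|^\eta\le E|\Delta_k|^\eta+K\sum_{j<k}(2^{-n\alpha}H)^{k-j},
\]
which is bounded by (\ref{zoom}).

Finally, $R_2>R_V(d)$. Choose a codebook for $V$, then the $\beta$ of Lemma~\ref{lem:combine}, and then a channel code whose second stream delivers each index with error probability at most $\beta$. The lemma proves part (a). \hfill$\Box$

\subsection{The moment condition is sharp}\label{sec:sharp}

The channel for part (b) consists of two independent links.
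\begin{itemize}
\item The first accepts bits at rate $R_1$. It has a hidden Markov state, initially good. A good state turns bad with probability $\beta$, and a bad state stays bad with probability $2^{-\alpha}$. In the good state, the output is the entire input string so far. In the bad state, it is the previous output extended to the right length by fresh fair bits.
\item The second delivers bits at rate $R_2$ without error after a random delay $T$. This delay is drawn once, with $\Pr(T\ge k)=1/(k+1)$.
\end{itemize}
A first-link bit that arrived by time $s$ can be wrong at time $t$ only if the state was bad throughout $[s,t]$. So the channel supports $(R_1,\alpha,R_2)$.

Put $a=\alpha+R_1$, and take any code, with delay $\phi$. For $t>k$, let $s=t-1-k$, and consider the window $[s,t+\phi]$ of length $k'=k+\phi+2$. With probability at least $c/(k+1)$, the state just before the window is good and $T\ge k'$. Here and below, $c>0$ does not depend on $t$, $k$ or $x$.

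Work on this event. Condition on $T$, the first link before time $s$, $X_0$, all noise except $W_s$, and the randomness of the code. The second link now says nothing about $W_s$. The error has the form $\lambda^k(W_s-\widehat W)$, where $\widehat W$ is a function of the first link's outputs in the window.

Let $y(w)$ be the value of $\widehat W$ when $W_s=w$ and the state stays good, which it does with probability $(1-\beta)^{k'}$. Whatever the true $W_s$ is, a bad run produces those same outputs with probability at least $\beta2^{-ak'-1}$. Take $x$ with $\Pr(|W|\le x/4)\ge\frac12$.
\begin{itemize}
\item If $|y(w)|\ge x/2$ for some $w$, then $|W_s-\widehat W|\ge x/4$ with probability at least $\beta2^{-ak'-2}$.
\item Otherwise $|W_s-\widehat W|\ge x/2$ with probability at least $(1-\beta)^{k'}\Pr(|W|>x)$.
\end{itemize}
So for all $t>k$,
\begin{equation}\label{twopoint}
E|X_t-\hX_t|^\eta\ge\frac{c\,2^{k\eta\ell}x^\eta}{k+1}\min\big\{2^{-ak},\ (1-\beta)^k\Pr(|W|>x)\big\}.
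\end{equation}

Pick $p'\in(p,p^*)$. Since $E|W|^p=\infty$, there are arbitrarily large $x$ with $\Pr(|W|>x)\ge x^{-p'}$. For these, take $k=\lceil(p'/a)\log x\rceil$. The distortion is then at least $c\,x^\nu/\log x$, where
\[
\nu=\eta\Big(1-\frac{p'}{p^*}\Big)+\frac{p'}a\log(1-\beta).
\]
For small $\beta$ we have $\nu>0$, so the distortion is infinite. \hfill$\Box$
\medskip

DMCs face a similar obstruction. Suppose that $a>0$ and that changing the input changes each output probability by a factor of at most $2^a$. Split into cases according to whether some $w$ has $\Pr(|\widehat W|\ge x/2\mid W_s=w)\ge\frac12$. This gives (\ref{twopoint}) with $\beta=0$. The distortion is thus infinite if $E|W|^p=\infty$ and $1/p+\ell/a>1/\eta$. In particular, every binary symmetric channel with crossover probability in $(0,1)$ fails for some noise that has a finite moment of order above $\eta$.

\section{Channel requirements: necessity}\label{sec:nec}

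We first build an ergodic code, which gives Theorem~\ref{thm:conv}(a). We then embed two streams into that code.

\subsection{Making a code ergodic}

\begin{proposition}\label{prop:erg}
Suppose a code over a DMC has delay $\phi$ and $\liminf_T\frac1T\sum_{t<T}E|X_t-\hX_t|^\eta\le d$. Then the process started from $X_0=0$ has a code with delay $\phi$ whose error sequence is stationary and ergodic, with $\eta$-th moment at most $d$.
\end{proposition}

{\em Proof:} Let $\omega$ collect the randomness of the code, and write $\hX_t=g_t(\omega,C_0^{t+\phi})$. For every $k\ge0$ and every output string $c$ of length $k+\phi+1$, define
\[
G_t(c)=g_{t+k}(\omega,C_0^{t-1},c)-\lambda^kX_t .
\]
Thus $G_t$ is the table of all future decisions, measured from the current state. It lies in a countable product of copies of $[-\infty,\infty]$, which is compact and metrizable.

Put $\zeta_t=(G_t,W_t,A_t,C_t)$, and give $\zeta_t$ a constant value for $t<0$. Let $\mathcal P_t$ be generated by $G_t$ and all $\zeta_i$ with $i<t$. For $t\ge0$:
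\begin{itemize}
\item[(i)] $W_t$ has the law of $W$ and is independent of $\mathcal P_t$.
\item[(ii)] Given $\mathcal P_t$ and $(W_i,A_i)_{i\ge t}$, the outputs $C_i$ for $i\ge t$ are independent with laws $P(\cdot|A_i)$.
\item[(iii)] $G_t(C_t^{t+k+\phi})=G_{t+k}(C_{t+k}^{t+k+\phi})+\sum_{i<k}\lambda^{k-1-i}W_{t+i}$ for all $k\ge0$.
\end{itemize}
The error is $\hX_t-X_t=G_t(C_t^{t+\phi})$.

{\em A stationary law.} Average the laws of $(\zeta_{t+i})_{i\in\mathbb Z}$ over $0\le t<T$. These averages are tight, since the $W$ coordinates have fixed laws and the others lie in compact spaces. Take a weak limit $Q$ along a sequence of $T$ that attains the $\liminf$. By the usual Krylov--Bogolyubov argument, $Q$ is stationary. By lower semicontinuity, $E_Q|G_0(C_0^\phi)|^\eta\le d$.

Both sides of (iii) are continuous maps into $[-\infty,\infty]$, so (iii) holds under $Q$. Properties (i) and (ii) at time $0$ say that $E[f\chi]=0$ for the following test functions. The function $f$ is bounded and continuous in $G_0$ and finitely many $\zeta_i$ with $i<0$. The function $\chi$ is one of
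\[
u(W_0)-Eu(W),\qquad
v(W_0^k,A_0^k)\Big(1\{C_0^k=c\}-\prod_{i=0}^kP(c_i|A_i)\Big),
\]
with $u$ and $v$ bounded and continuous. Countably many such identities suffice. They survive averaging and weak limits, so $Q$ satisfies (i) and (ii).

{\em An ergodic law.} In a two-sided stationary process, each event of the invariant $\sigma$-field $\mathcal I$ agrees almost surely with an event of the past $\mathcal P_0$. Since $E_Q[\chi\mid\mathcal P_0]=0$, we get $E_Q[f\chi\mid\mathcal I]=0$. So almost every ergodic component of $Q$ satisfies (i)--(iii). Choose such a component $Q'$ with $E_{Q'}|G_0(C_0^\phi)|^\eta\le d$.

{\em The code.} Draw $G_0$ from its law under $Q'$ as common randomness. At time $t$, the encoder draws $A_t$ from its conditional law under $Q'$ given $(G_0,W_0^t,A_0^{t-1})$. By (i) and induction, $(G_0,W_0^\infty,A_0^\infty)$ has its law under $Q'$. By (ii), this remains true when the channel outputs are included.

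The decoder outputs $\hX_t=G_0(C_0^{t+\phi})$. By (iii), the errors $\hX_t-X_t$ have the law of $(G_t(C_t^{t+\phi}))_{t\ge0}$ under $Q'$. This sequence is finite almost surely, stationary and ergodic. \hfill$\Box$

\subsection{Restoring the initial condition}

We hide $X_0$ in a short prefix of simulated noise. Let $f$ be the density of $\lambda W_0+W_1$. Truncating the height of one factor in this convolution shows that $f$ is an increasing limit of continuous functions. So there is a continuous $f_1$ with $0\le f_1\le f$ and mass above $1-\epsilon$.

For small $a>0$ and large $b$, the function $f_0=(f_1-a)^+1_{[-b,b]}$ still has mass above $1-\epsilon$. By uniform continuity, all sufficiently small translates of $f_0$ lie below $f$. Draw $S'$ from the normalized $f_0$ by common randomness. For large $r$, the variable $S=S'+\lambda^{-r}X_0$ then has density at most $f/(1-\epsilon)$.

The encoder draws $(W_0',W_1')$ from the law of two noise samples conditioned on $\lambda W_0'+W_1'=S$. It takes $W_2',\dots,W_{r+1}'$ from common randomness and sets $W_{r+2+t}'=W_t$. The process driven by $W'$ from zero satisfies
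\[
X_{r+2+t}'=X_t+\lambda^tx^*,
\]
where $x^*$ is known at both ends. Run the code of Proposition~\ref{prop:erg} on $X'$, and subtract $\lambda^tx^*$ at the decoder.

The law of $W'$ has density at most $1/(1-\epsilon)$ with respect to the iid law. So all error moments and probabilities exceed those of the ergodic code by at most that factor. Choose $\epsilon$ with $d/(1-\epsilon)\le d'$. The ergodic theorem now gives Theorem~\ref{thm:conv}(a). \hfill$\Box$

\subsection{Embedding the priority bits}

Theorem~\ref{thm:conv}(b) follows from part (a), the continuity of $R(d)$, and the next proposition. Its two-layer construction is that of \cite[Sec.~VI]{SM}. We give a full proof that covers every density.

\begin{proposition}\label{prop:embed}
Let $W$ have a density. If a code over any channel has $\sup_tE|X_t-\hX_t|^\eta<\infty$ and satisfies (\ref{excess}), then the channel supports the triples in Theorem~\ref{thm:conv}(b).
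\end{proposition}

{\em Proof:} We feed the code a simulated source with exactly the right law. Draw $X_0$ from common randomness. Put $b=\lfloor n\ell\rfloor-1$ and $N=2^b\le\Lambda/2$. For large $n$ there is $\theta>0$ with $nR_1+1\le(1-\theta)b$.

Let $f$ be the density of $\tW_0$. For $\delta>0$, define
\[
f_0(u)=\min_{0\le m<N}f(u+m\delta),\qquad\beta=1-\int f_0 .
\]
Translation is continuous in $L^1$, so $\beta\to0$ as $\delta\to0$. Also $\frac1N\sum_mf_0(w-m\delta)\le f(w)$, and the difference has mass $\beta$.

Common randomness declares each block \emph{erased}, independently, with probability $\beta$. In an erased block, it draws $U_k$ from the normalized difference, and we set $M_k=0$. In any other block, it draws $U_k$ from the normalized $f_0$. There $M_k\in\{0,\dots,N-1\}$ consists of the $b$ oldest waiting priority bits, padded with random bits if needed. The variables
\[
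\tW_k=U_k+\delta M_k
\]
are then iid with density $f$.

Up to a term known at both ends, $X_{kn}=\delta\sum_{j<k}\lambda^{n(k-1-j)}M_j$. Two sequences that first differ at $j$ give values at distance at least
\[
\delta\Lambda^{k-1-j}\Big(1-\frac{N-1}{\Lambda-1}\Big)\ge\frac\delta2\Lambda^{k-1-j}.
\]
At time $kn+\phi$, the decoder picks the sequence whose value is nearest to $\hX_{kn}$. By Markov's inequality,
\begin{equation}\label{prefix}
\Pr(\widehat M_0^j\ne M_0^j)\le K\Lambda^{-\eta(k-j)}\qquad(j<k).
\end{equation}

Suppose a bit that arrived by time $in$ is still waiting after block $i+u$. The busy period of the queue has then lasted some number $L>u$ of blocks. At most $(1-\theta)bL$ bits arrived in it, so more than $\theta L$ of its blocks were erased. This has probability at most $\sum_{L>u}(2\beta^\theta)^L$.

Choose $\epsilon'\in(0,1)$ with $(1-\epsilon')\eta\ell\ge\alpha$. Take $u=\lfloor\epsilon'(k-i)\rfloor$ and $j=i+u$ in (\ref{prefix}). The bits that arrived by time $in$ are wrong at time $kn+\phi$ with probability at most
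\[
K(2\beta^\theta)^{\epsilon'(k-i)}+K\Lambda^{-\eta(1-\epsilon')(k-i)}.
\]
For small $\delta$ this is at most $K2^{-\alpha n(k-i)}$. So every large $n$ gives anytime reliability $\alpha$.

\subsection{Embedding the remaining bits}

Let $\nu_z$ be the law of $X_0^{n-1}$ given $X_n=z$, for the process started at zero. Block $k$ is completed by drawing $x$ from $\nu_{\tW_k}$ and setting $X_{kn+i}=\lambda^iX_{kn}+x_i$. If $R_2=0$, we are done. Otherwise we need a strong converse that allows the endpoint as side information.

\begin{lemma}\label{lem:strong}
Let $W$ have a density, let $X_0=0$, and let $R<R_V(d')$. For each $n$, let $\mathcal B_n(z)\subset\mathbb R^n$ be codebooks of size at most $2^{nR}$, measurable in $z$. Then
\[
\Pr\Big(\min_{y\in\mathcal B_n(X_n)}\rho_n(X,y)\le d'\Big)\to0 .
\]
\end{lemma}
{\em Proof:} See Appendix~\ref{app:strong}.
\medskip

Choose $d'>d$ and $R$ with $R_2<R<R_V(d')$. Write $B(y)=\{x:\rho_n(x,y)\le d'\}$. By (\ref{tri}), there is a grid so fine that rounding $y$ to it turns $\rho_n(x,y)\le d$ into $x\in B(y)$.

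For each $z$, go through the grid points in a fixed order. Keep $y$ if the part of $B(y)$ outside all previously kept balls has $\nu_z$-measure above $2^{-nR}$. At most $2^{nR}$ points are kept. Let $T_z$ be the complement of the union of their balls. Then
\begin{equation}\label{ball}
\nu_z(T_z\cap B(y))\le2^{-nR}\quad\text{for every grid point }y .
\end{equation}
By Lemma~\ref{lem:strong}, $E\,\nu_{\tW_0}(T_{\tW_0})\to1$.

The second-stream bits that arrived during block $k-1$ form a message $m$ with at most $2^{nR_2+1}$ values. For every possible message $m'$, fresh common randomness generates an independent sample $x(m')$ from $\nu_z$, where $z=\tW_k$. The encoder uses $x(m)$ to complete block $k$. The simulated source still has exactly the right law.

The decoder waits a fixed time, until (\ref{prefix}) gives $M_0^k$ with error probability at most $\epsilon$. It then knows $X_{kn}$, $z$ and the codebook. It rounds $(\hX_{kn+i}-\lambda^iX_{kn})_{i<n}$ to a grid point $y$, and looks for a unique $m'$ with $x(m')\in T_z\cap B(y)$.

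Analyze this rule with the true $X_{kn}$ and $z$. The probability that $x(m)\notin T_z$ tends to $0$. By (\ref{excess}), so does the probability that $x(m)\notin B(y)$, uniformly in $k$. Given $m$, $z$ and $y$, each unused codeword has law $\nu_z$. By (\ref{ball}), some unused codeword passes the test with probability at most $2^{nR_2+1-nR}$. So for large $n$ the total error probability is at most $2\epsilon$. This proves Proposition~\ref{prop:embed}. \hfill$\Box$

\subsection{Exact separation}\label{sec:sep}

We prove Corollary~\ref{cor:sep}. At $\kappa$ uses per step the supported set is $\kappa\mathcal S$, since rounding of times only changes constants and delays. Put $v=(\ell,\eta\ell,R(d)-\ell)$.

Suppose $v\in\kappa\mathcal S$ and $\kappa'>\kappa$. Then $(\kappa'/\kappa)v\in\kappa'\mathcal S$. Moving a little rate from the first stream to the second makes all three coordinates exceed those of $v$, even if $R(d)=\ell$. By Corollary~\ref{cor:moment}, $d$ is approachable at $\kappa'$.

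Conversely, suppose $d$ is approachable at $\kappa$, and take a rational $\kappa'=a/b>\kappa$. At the cost of bounded delay, we may use the DMC $a$ times at every $b$-th step. This is a memoryless channel whose matrix has period $b$.

Proposition~\ref{prop:erg} extends to this channel. Append $t\bmod b$ to $G_t$, and use the matrix of the corresponding phase in (ii). The new code waits fewer than $b$ steps for the phase recorded in $G_0$ before it starts. The rest of the proof of Theorem~\ref{thm:conv} makes no assumption on the channel. So $cv\in\kappa'\mathcal S$ for every $c\in(0,1)$, and the two infima agree. \hfill$\Box$

\section{Conclusions}

The fixed-rate source coding problem for (\ref{process}) has an exact answer for every noise law. Noisy channels are more sensitive to tails: the two-stream interface suffices on all of them precisely when the moments below order $\eta(\eta+1)$ are finite. On a DMC, that interface is also necessary under expected distortion alone.

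Three questions are not settled here. The set $\mathcal S$ is defined operationally, and we give no single-letter formula for it. Theorem~\ref{thm:conv} does not cover noise without a density. Finally, the channel that shows $\eta(\eta+1)$ to be sharp has memory, and a given DMC may tolerate heavier tails, within the limit found in Section~\ref{sec:sharp}.

\appendices

\section{Proof of Lemma~\ref{lem:rev}}\label{app:rev}

We have $X_t=V_t+\lambda^tZ$ with $Z=X_0-V_0$. Put $J=\lfloor\lambda^nZ\rfloor$, and write $X,V,\hX$ for blocks of length $n$. Then
\begin{equation}\label{close}
\sum_{t<n}|X_t-V_t-\lambda^{t-n}J|^\eta\le K .
\end{equation}
An integer variable $S$ has $H(S)\le2E\log(1+|S|)+K$, which is $O(\log(2+E|S|^\eta))$. So $H(\lfloor Z\rfloor)$ is finite, and $H(J)\le n\ell+K$. Since $X_0$ is uniform and independent of $V$, also $H(J|V)\ge n\ell-K$.

Given a test channel from $V$ to $\widehat V$ with distortion at most $d$, set $\hX_t=\widehat V_t+\lambda^{t-n}J$. By (\ref{close}) and (\ref{tri}), its distortion is at most $d+o(1)$. Moreover,
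\[
I(X;\hX)\le I(V;\widehat V)+H(J)\le I(V;\widehat V)+n\ell+K .
\]

Given a test channel from $X$ to $\hX$ with distortion at most $d$, set $\widehat V_t=\hX_t-\lambda^{t-n}J$. Its distortion is again at most $d+o(1)$. The $\eta$-th moment of $J-\lambda\hX_{n-1}$ is $O(n)$, so $H(J|\hX)=O(\log n)$. Therefore
\begin{align*}
I(X;\hX)\ge I(J,V;\hX)&=I(V;\hX,J)+H(J|V)-H(J|\hX)\\
&\ge I(V;\widehat V)+n\ell-O(\log n).
\end{align*}
Divide both bounds by $n$ and use the continuity of $R_V$. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:strong}}\label{app:strong}

Without side information, this is a case of Kieffer's strong converse \cite{Kieffer}. We first remove the side information and then argue directly by concentration. Suppose the probability is at least $2c>0$ for infinitely many $n$.

Let $Z_n=\sum_{i<n}\lambda^{-i}W_i$, so that $X_n=\lambda^{n-1}Z_n$. After translating the codewords, we may replace $X_t$ by
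\[
V_t'=X_t-\lambda^{t-n}X_n=-\sum_{i=t}^{n-1}\lambda^{t-1-i}W_i .
\]
Dropping the first $r$ terms of the distortion only enlarges the event. It then depends only on $(Z_n,W_r^{n-1})$.

Given $W_r^{n-1}$, the variable $Z_n$ is a translate of $Z_r$, and $Z_r$ is $W_0$ plus an independent term. So the total variation distance between $(Z_n,W_r^{n-1})$ and $(Z_r,W_r^{n-1})$ is at most
\[
E\int|f_W(w+Z_n-Z_r)-f_W(w)|\,dw,
\]
where $f_W$ is the density of $W$. This tends to $0$ as $r\to\infty$, uniformly in $n>r$. Fix $r$ so that it is at most $c$. Since $Z_r$ is independent of $W_r^{n-1}$, some fixed codebook of size at most $2^{nR}$ satisfies
\[
\Pr\Big(\min_y\frac1n\sum_{r\le t<n}|V_t'-y_t|^\eta\le d'\Big)\ge c .
\]

Form $V_t''$ from $V_t'$ by replacing each $W_i$ with $W_i1\{|W_i|\le b\}$. Then $E|V_t'-V_t''|^\eta\to0$ as $b\to\infty$, uniformly in $t$ and $n$. Also $|V_t''|\le b/(|\lambda|-1)$, and clipping the codewords to this range only brings them closer to $V''$. With the clipped codewords, let
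\[
F=\min_y\frac1n\sum_{r\le t<n}|V_t''-y_t|^\eta .
\]
Given $\epsilon>0$, inequality (\ref{tri}) and Markov's inequality give $\Pr(F\le d'+\epsilon)\ge c/2$ for large $b$.

The effect of one $W_i$ on $V_t''$ decays geometrically in $i-t$, and $|x|^\eta$ is H\"older continuous on bounded sets. So changing one $W_i$ changes $F$ by at most $K/n$. The Efron--Stein inequality gives $\operatorname{Var}F=O(1/n)$. Hence $EF\le d'+2\epsilon$ for the large $n$ in our sequence.

Set the first $r$ entries of every codeword to zero. Since $\sum_{t<n}E|V_t-V_t'|^\eta\le K$, the resulting codebook has expected distortion at most $d'+3\epsilon$ on $V$, when $b$ and then $n$ are large. Thus $R\ge R_V(d'+3\epsilon)$. Letting $\epsilon\to0$ contradicts $R<R_V(d')$. \hfill$\Box$

\end{document}
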